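\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\parskip=4pt

\title[The Lookup Conjecture in affine types]{Rational smoothness and the Lookup Conjecture in affine types other than $\tilde G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

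\begin{abstract}
We prove the Lookup Conjecture of Boe and Graham in type $\tilde C_2$. By a reduction to rank three due to Gaetz and Gao, it follows that the conjecture is true for every affine Weyl group, with the possible exception of type $\tilde G_2$. The types $\tilde B_n$, $\tilde C_n$ and $\tilde F_4$ are new. We also determine the rationally smooth locus of every non-spiral Schubert variety of type $\tilde C_2$. In contrast with type $\tilde A_2$, rational smoothness of these varieties at a point cannot always be decided by counting the torus-stable curves through that point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Schubert variety is rationally smooth at a torus-fixed point exactly when the corresponding Kazhdan-Lusztig polynomial equals $1$ \cite{KL}, so it is useful to recognize such points without computing the polynomial. The criterion of Carrell and Peterson does this by counting torus-stable curves, but the count must be made at every fixed point above the given one. The Lookup Conjecture of Boe and Graham \cite{BG03} predicts that it is enough to count at the given point and at its neighbors.

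The conjecture was first posed for finite Weyl groups. In type $\tilde A_2$ it was proved by Graham and Li \cite{GL} for spiral Schubert varieties, and by Boe and Graham \cite{BG24} for all the others. Recently Gaetz and Gao \cite{GG} reduced the conjecture for any Kac-Moody group to the reflection subgroups of rank three of its Weyl group, and deduced it in all finite types and in type $\tilde A_n$. Their argument applies equally to the other simply laced affine types. Each of the remaining affine Weyl groups has a reflection subgroup of type $\tilde C_2$ or $\tilde G_2$, and for these two groups the conjecture has been open.

In this paper we prove the conjecture in type $\tilde C_2$ (Theorem \ref{t:main}). It follows that \emph{the Lookup Conjecture holds for every affine Kac-Moody group, twisted or untwisted, whose Weyl group is not of type $\tilde G_2$} (Corollary \ref{c:affine}). We do not settle type $\tilde G_2$, and we prove nothing about indefinite types.

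To state the conjecture, let $\cg$ be a Kac-Moody group with Borel subgroup $\cb$ and Weyl group $W$. For $w\in W$, let $X_w\subset\cg/\cb$ be the Schubert variety; it has dimension $\ell(w)$, and its torus-fixed points are the $x\cb$ with $x\le w$. Put
\[
E^w_x=\{\text{reflections } r\in W \mid rx\le w\},\qquad q^w_x=|E^w_x|-\ell(w).
\]
We say that $x\le w$ \emph{passes the lookup test} for $w$ if $q^w_x=0$, and $q^w_{rx}=0$ for every reflection $r$ with $x<rx\le w$. The Lookup Conjecture asserts that $X_w$ is rationally smooth at $x\cb$ if and only if $x$ passes. As in \cite{BG24}, we abbreviate ``not rationally smooth'' to nrs.

Following \cite{GL} and \cite{BG24}, we identify the elements of the Weyl group of type $\tilde C_2$ with alcoves in the plane, and treat spiral and non-spiral elements separately. For non-spiral $w$, we express the condition $x\le w$ by a Minkowski sum of lattice sets, each with at most five points. Every way of realizing $x$ in this sum produces $\ell(w)$ elements of $E^w_x$, and comparing two realizations determines the nrs locus of $X_w$ (Theorem \ref{t:nonspiral}). In type $\tilde A_2$, a point of a non-spiral $X_w$ is nrs only if $q^w_x>0$ \cite{BG24}. This is false in type $\tilde C_2$ (Remark \ref{r:nontrivial}).

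For spiral $w$, we study a counterexample with $\ell(w)$ minimal. A general result (Proposition \ref{p:minimal}) shows that certain parabolic cosets of $x$ must then lie entirely below $w$. In suitable coordinates the elements below $w$ nearly fill a square, and counting along the four root strings through $x$ gives a contradiction.

\section{Schubert varieties and the lookup test} \label{s:general}

In this section $W$ is the Weyl group of any Kac-Moody group. Our references for background are \cite{BB} and \cite{Kum}. We write $I_w=\{u\in W\mid u\le w\}$, and we use the notation $E^w_u$ even when $u\notin I_w$.

\subsection{The lookup test}
We will use the following known results.

\begin{Prop} \label{p:known}
Let $x\le w$.
\begin{enumerate}
\item[(a)] \textup{(Deodhar's inequality \cite{Car}, \cite{Dy}.)} We have $q^w_x\ge0$.
\item[(b)] \textup{(Carrell-Peterson \cite{Car}, \cite[Theorem 12.2.14]{Kum}.)} The variety $X_w$ is rationally smooth at $x\cb$ if and only if $q^w_y=0$ for all $y\in[x,w]$.
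\item[(c)] \textup{(\cite{KL}.)} If $\ell(w)-\ell(x)\le2$, then $X_w$ is rationally smooth at $x\cb$.
\item[(d)] \textup{(Gaetz-Gao \cite[Proposition 3.3]{GG}.)} Let $r\in E^w_x$, and suppose $q^w_x=q^w_{rx}=0$. Then $|E^w_x\cap M|=|E^w_{rx}\cap M|$ for every maximal dihedral reflection subgroup $M$ containing $r$.
\end{enumerate}
\end{Prop}

By (b), a rationally smooth point passes the lookup test, and the conjecture depends only on the Coxeter system. Call $(x,w)$ a \emph{counterexample} if $x$ passes but $x\cb$ is nrs in $X_w$. Counterexamples are preserved by inversion and by diagram automorphisms. By (b) and (c), every counterexample satisfies
\begin{equation} \label{e:five}
\ell(w)-\ell(x)\ge5.
\end{equation}

If $s$ is simple and $r\ne usu^{-1}$ is a reflection, then $ru>u$ if and only if $rus>us$. If moreover $ws<w$, then $E^w_u=E^w_{us}$ for all $u$, and $(x,w)$ is a counterexample if and only if $(xs,w)$ is one. This is the Simple Move of \cite{BG03}; there is also a Simple Move on the left.

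\subsection{Minimal counterexamples}
A counterexample is \emph{minimal} if $\ell(w)$ is as small as possible among all counterexamples in $W$. Part (a) of the next proposition is the Setup Move of \cite{BG03}. For a standard parabolic subgroup $W_J$, we write $u=u^Ju_J$, where $u^J$ is the shortest element of $uW_J$.

\begin{Prop} \label{p:minimal}
Let $(x,w)$ be a minimal counterexample.
\begin{enumerate}
\item[(a)] If $s$ is simple and $ws<w$, then $x\le ws$ and $xs\le ws$.
\item[(b)] If $W_J$ is dihedral of order $8$ and $|I_w\cap wW_J|\ge4$, then $xW_J\subset I_w$.
\end{enumerate}
The analogous statements hold on the left.
\end{Prop}

\begin{proof}
(a) Put $v=ws$. By the Simple Move we may assume $x<xs$. Then $x\le v$, and each element of $[x,w]$ is $u$ or $us$ for some $u\in[x,v]$ with $u<us$. Since $I_w=I_v\cup I_vs$, we have $E^w_u=E^v_u\cup E^v_{us}$.

Suppose $u\le v$ and $us\not\le v$. If $r\in E^v_{us}$, then $rus<us$, so either $r=usu^{-1}$ or $ru<u$. Hence $E^w_u=E^v_u\sqcup\{usu^{-1}\}$, and
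\begin{equation} \label{e:setup}
q^w_u=q^v_u\qquad\text{if } u\le v \text{ and } us\not\le v.
\end{equation}
If $xs\not\le v$, then \eqref{e:setup} applies to every $u\in[x,v]$, and $(x,v)$ is a smaller counterexample. This proves (a).

(b) The hypothesis says that $\ell(w_J)\ge2$. Write $J=\{s,t\}$, where $v=ws<w$ and $vt<v$, and again take $x<xs$. Suppose $xW_J\not\subset I_w$. Then $uW_J\not\subset I_w$ for every $u\in[x,v]$, so $u^Jtst\not\le v$. The set $I_v\cap uW_J$ is stable under right multiplication by $t$, so it equals
\begin{equation} \label{e:cosets}
u^J\{e,t\}\qquad\text{or}\qquad u^J\{e,t,s,st\}.
\end{equation}
In either case $u$ has one more neighbor in $I_w\cap uW_J$ than in $I_v\cap uW_J$, so $q^v_u\le q^w_u$. Thus $x$ passes the test for $v$, and by minimality $q^v$ vanishes on $[x,v]$.

By (a) we have $xs\le v$. Hence $x=x^J$, and its coset is of the second kind in \eqref{e:cosets}. Both $E^v_x$ and $E^v_{xs}$ omit just one element of $E^w_x$, and that element lies in $xW_Jx^{-1}$. Therefore the sets $E^v_x=E^v_{xt}$ and $E^v_{xs}=E^v_{xst}$ agree outside $xW_Jx^{-1}$.

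Let $y$ be the longest element of $vW_J$, so that $I_y=I_vW_J$. Let $r\in E^y_x$ lie outside $xW_Jx^{-1}$, and choose $u\in xW_J$ with $ru\le v$. If $u\le v$, then $r\in E^v_x$ by the preceding paragraph. If not, then $ru<u$, so $rx<x$, and again $r\in E^v_x$. Hence $|E^y_x|=\ell(v)+2$. Deodhar's inequality gives $\ell(y)\le\ell(v)+2$, and with \eqref{e:cosets} this forces $v_J=st$.

Put $v'=v^Js$, and let $u\in[x,v]$ satisfy $u<us$. If $us\not\le v$, then $q^w_u=0$ by \eqref{e:setup}. Otherwise $u=u^J\le v'$, and $E^{v'}_u=E^{v'}_{us}$ is contained in $E^v_u\cap E^v_{us}$. By Deodhar's inequality for $v'$,
\[
|E^w_u|\le 2\ell(v)-\ell(v')=\ell(w).
\]
So $q^w$ vanishes on $[x,w]$, a contradiction.
\end{proof}

\section{Root strips, root strings and chambers} \label{s:plane}

Until Section \ref{s:conclusion}, $W$ has type $\tilde C_2$.

\subsection{Two models}
Let $\ca$ be the set of pairs $(u_1,u_2)$ of odd integers with $u_1\not\equiv\pm u_2 \pmod 8$, and define reflections of $\R^2$ by
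\[
\sigma(u_1,u_2)=(-u_1,u_2),\quad \tau(u_1,u_2)=(u_2,u_1),\quad \theta(u_1,u_2)=(u_1,-8-u_2).
\]

In the \emph{first model}, the simple reflections are $\sigma,\tau,\theta$, and $\sigma$ commutes with $\theta$. The mirrors are the lines $u_i\in4\Z$ and $u_1\pm u_2\in8\Z$, and the fundamental alcove is $A_\circ=\{-4<u_2<u_1<0\}$. Each alcove contains one point of $\ca$, and we identify $u\in W$ with the point $u(-1,-3)$. The special vertices of $A_\circ$ are $(0,0)$ and $(-4,-4)$. They are exchanged by the diagram automorphism $\iota(u_1,u_2)=(-4-u_2,-4-u_1)$.

In the \emph{second model}, the simple reflections are $\tau,\sigma,\tau'=\theta\tau\theta$, and $\tau$ commutes with $\tau'$. The mirrors are the lines $u_i\in8\Z$ and $u_1\pm u_2\in8\Z$. The fundamental alcove is obtained by doubling the previous one across the line $u_2=-4$, and $\theta$ is now the diagram automorphism. If $(8m_1,8m_2)$ is the point of $8\Z^2$ nearest to $u\in\ca$, we call the parity of $m_1+m_2$ the parity of $u$. Each alcove contains one point of each parity. Parity is preserved by $W$ and reversed by $\theta$. When $w$ is represented by a point, we represent all of $I_w$ by points of the same parity.

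The two pictures are similar, through a rotation by $45^\circ$. We use the first model unless we say otherwise. In both, $ru<u$ if and only if the mirror of $r$ separates $u$ from the fundamental alcove.

\subsection{Root strings}
The reflections whose mirrors have a given direction generate a maximal dihedral reflection subgroup of $W$. We call its orbits on $W$ \emph{root strings}, or just strings. A string lies on a line perpendicular to the mirrors, and four strings pass through each element.

\begin{Lem} \label{l:strings}
The set $I_w$ meets each string in a set of consecutive points. Suppose that $x$ passes the lookup test for $w$. If $S$ is a string through $x$ and $|I_w\cap S|$ is odd, then $x$ is an endpoint of $I_w\cap S$. Moreover,
\[
\ell(w)=\sum_{S\ni x}\bigl\lfloor |I_w\cap S|/2\bigr\rfloor .
\]
\end{Lem}

\begin{proof}
Number the points of $S$ in order by the integers, so that the point $0$ lies between the same two mirrors as the fundamental alcove. Two points differ by a reflection exactly when their numbers have opposite parity, and the one whose number is nearer to $0$ is then the smaller. This gives the first assertion.

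If $x$ is not an endpoint, it has a larger neighbor $rx\in I_w\cap S$. If $|I_w\cap S|$ were odd, then $x$ and $rx$ would have different numbers of neighbors in $I_w\cap S$, contrary to Proposition \ref{p:known}(d). So in all cases $x$ has $\lfloor |I_w\cap S|/2\rfloor$ neighbors in $I_w\cap S$, and the formula restates $q^w_x=0$.
\end{proof}

\subsection{Strips and chambers}
For each of the four directions, the \emph{fundamental root strip} is the region between the two consecutive mirrors which enclose the fundamental alcove. An element is \emph{spiral} if it lies in one of these strips. The complement of the strips has eight components, the \emph{chambers}. They are
\begin{align*}
\cc&=\{0<u_1<u_2\}, & \theta\cc&=\{u_1>0,\ u_1+u_2<-8\},\\
\tau\theta\cc&=\{u_2>0,\ u_1+u_2<-8\}, & \sigma\tau\theta\cc&=\{u_2>0,\ u_1-u_2>8\},
\end{align*}
and their images under $\iota$.

For a special vertex $o$ of $A_\circ$, let $W_o$ be its stabilizer. Put $D_o=\{e,\theta,\tau\theta,\sigma\tau\theta\}$ if $o=(0,0)$, and define $D_o$ for the other special vertex by applying $\iota$. The following factorization is familiar from the theory of the lowest two-sided cell (see \cite{Xi}).

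\begin{Lem} \label{l:factor}
If $w$ is not spiral, there are special vertices $o,o'$ of $A_\circ$ and a length-additive factorization $w=d\,z\,d'^{-1}$, where $d\in D_o$, $d'\in D_{o'}$, and $z$ is the longest element of $W_ozW_{o'}$.
\end{Lem}

\begin{proof}
The elements of $\cc$ are those with left descents $\sigma$ and $\tau$. The list of chambers therefore gives a length-additive factorization $w=dw'$, with $d\in D_o$ and $w'$ longest in $W_ow'$.

An element $u$ is longest in $uW_o$ exactly when all four mirrors through $uo$ separate $u$ from $A_\circ$. In particular $w'^{-1}$ is not spiral, so $w'^{-1}=d'z^{-1}$, with $d'\in D_{o'}$ and $z^{-1}$ longest in $W_{o'}z^{-1}$. Left multiplication by a simple reflection preserves the separation property unless its mirror passes through $uo$. The closures of $\theta\cc$, $\tau\theta\cc$ and $\sigma\tau\theta\cc$ miss the mirrors of $\theta$, $\tau$ and $\sigma$, respectively. Hence $z^{-1}$ is also longest in $z^{-1}W_o$.
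\end{proof}

\section{The nrs locus for non-spiral elements} \label{s:nonspiral}

Fix $w=dzd'^{-1}$ as in Lemma \ref{l:factor}. Applying $\iota$ if necessary, we assume $o=(0,0)$. In this section only, we divide all coordinates by $8$, so that $Wo=\Z^2$.

\subsection{Bruhat intervals and Minkowski sums}
For $A\ge B\ge0$, both in $\Z$ or both in $\Z+\frac12$, put
\[
\Omega(A,B)=\{(m_1,m_2)\in(A,B)+\Z^2 \mid |m_1|,|m_2|\le A,\ |m_1|+|m_2|\le A+B\}.
\]
This is the Minkowski sum of $2B$ copies of the \emph{square} $\{(\pm\frac12,\pm\frac12)\}$ and $A-B$ copies of the \emph{cross} $\{(0,0),(\pm1,0),(0,\pm1)\}$.

Let $A\ge B$ be the absolute values of the coordinates of $zo'$, and put $\Omega=\Omega(A,B)$. On the longest elements of the double cosets, the Bruhat order is the dominance order, and the length is given by the usual formula \cite[Section 2]{Lus}. That is,
\[
I_z=\{u\mid uo'\in\Omega\},\qquad \ell(z)=4+4A+2B.
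\]
Put $\Lambda=I_d\,o$ and $\Lambda'=I_{d'}\,o'$. The set $\Lambda$ consists of the first $\ell(d)+1$ of the points
\[
(0,0),\quad(0,-1),\quad(-1,0),\quad(1,0).
\]
Since $I_w=I_d\,I_z\,I_{d'}^{-1}$, we obtain
\begin{equation} \label{e:minkowski}
x\le w\iff \Lambda\cap\Pi(x)\ne\varnothing,\qquad\text{where }\Pi(x)=x\Lambda'+\Omega.
\end{equation}
Note that $\Pi(gx)=g\Pi(x)$ for $g\in W$.

Let $\gamma$ be one of the eight coroots $(\pm1,0),(0,\pm1),(\pm1,\pm1)$. For a point $\pi$ of a finite set $S$, let $n_\gamma(S,\pi)$ be the largest $n$ such that $\pi,\pi+\gamma,\dots,\pi+n\gamma$ all lie in $S$. We call $\Lambda$, $x\Lambda'$, the square and the cross \emph{pieces}. At every point $\pi$ of a piece $S$,
\begin{equation} \label{e:piece}
\sum_\gamma n_\gamma(S,\pi)=|S|-1.
\end{equation}
The next lemma plays the role of the Translation Move of \cite{BG24}.

\begin{Lem} \label{l:count}
Suppose $\Pi(x)=S_1+\dots+S_k$, and let $\nu=\pi_1+\dots+\pi_k$ with $\nu\in\Lambda$ and $\pi_i\in S_i$. Put $n_\gamma=n_\gamma(\Lambda,\nu)+\sum_in_\gamma(S_i,\pi_i)$. For $0\le j\le n_\gamma$, the reflection in the line through $\nu+j\gamma/2$ perpendicular to $\gamma$ belongs to $E^w_x$. Hence $|E^w_x|\ge4+\sum_\gamma n_\gamma$.
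\end{Lem}

\begin{proof}
Write $j=j_1+j_2$ with $\nu+j_1\gamma\in\Lambda$ and $\nu+j_2\gamma\in\Pi(x)$. The reflection lies in $W$ and exchanges these two points, so \eqref{e:minkowski} applies.
\end{proof}

\begin{Lem} \label{l:fiber}
Suppose $q^w_x=0$, and that $F=\Lambda\cap\Pi(x)$ has more than one point. Then $d=\sigma\tau\theta$ and $F=\{(0,0),(0,-1)\}$. Moreover $x<\tau x\le w$ and $q^w_{\tau x}>0$.
\end{Lem}

\begin{proof}
Write $\Pi(x)$ as a sum of pieces $S_i$, and call a tuple $(\nu;\pi_1,\dots,\pi_k)$ as in Lemma \ref{l:count} a solution. By \eqref{e:piece}, each solution produces $\ell(w)$ reflections, and hence all of $E^w_x$. The outermost mirror in the direction $\gamma$ is therefore the same for any two solutions:
\begin{equation} \label{e:compare}
n_\gamma-n'_\gamma=2(\gamma,\nu'-\nu)/(\gamma,\gamma).
\end{equation}

Suppose first that $\nu,\nu+\beta\in F$, where $\beta$ is a unit coordinate vector. Choose a solution at $\nu$. There is an $i$ with $\pi_i+\beta\in S_i$. Otherwise $n_\beta=n_\beta(\Lambda,\nu)$, and the reflection exchanging $\nu+n_\beta\beta\in\Lambda$ with $\nu+\beta\in\Pi(x)$, in a line perpendicular to $\beta$, would be an additional element of $E^w_x$. Adding $\beta$ to $\nu$ and to $\pi_i$ gives a second solution.

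Let $\beta'$ be a unit vector perpendicular to $\beta$, and apply \eqref{e:compare} with $\gamma=\pm\beta\pm\beta'$. It shows that each of the four vectors $\delta=\pm\beta',\ \beta\pm\beta'$ satisfies $\nu+\delta\in\Lambda$ or $\pi_i+\delta\in S_i$. No piece accounts for more than two of these vectors. The piece $\Lambda$ accounts for two only if $d=\sigma\tau\theta$ and $\{\nu,\nu+\beta\}=\{(0,0),(0,-1)\}$.

The other pairs in $\Lambda$ are $\nu=(0,-1)$, $\nu'=(\pm1,0)$, and $\nu=(-1,0)$, $\nu'=(1,0)$. If $F$ contains such a pair, then \eqref{e:compare} with $\gamma=-\nu$ gives $n_\gamma>n_\gamma(\Lambda,\nu)$. Then $(0,0)$ lies in $F$ along with $\nu'$, which we have just excluded. This proves the first assertion.

The set $\Lambda\cap\Pi(\tau x)$ contains $(0,0)$ and $(-1,0)$. Hence $\tau x\le w$, and $q^w_{\tau x}>0$ by the first assertion. Finally, $\Pi(u)$ contains $(0,0)$ and $(0,-1)$ if and only if $u$ and $\theta u$ both lie below $zd'^{-1}$, and this condition passes to smaller elements. If $\tau x<x$, it would give $(0,-1)\in\Pi(\tau x)$, so $(-1,0)\in F$. Hence $\tau x>x$.
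\end{proof}

\subsection{The nrs locus}
Put $\Omega^\circ=\Omega(A-1,\min(A-1,B))$ if $B>0$, and $\Omega^\circ=\Omega(A-2,0)$ if $B=0$. This set is understood to be empty when its first parameter is negative.

\begin{Lem} \label{l:rim}
\textup{(a)} If $\Lambda$ meets $x\Lambda'+\Omega^\circ$, then $q^w_x>0$.

\noindent\textup{(b)} If $uo'\in\Omega\smallsetminus\Omega^\circ$, then $X_z$ is rationally smooth at $u\cb$.
\end{Lem}

\begin{proof}
(a) Let $S=\Omega(1,1)$ if $A=B$, let $S=\Omega(\frac32,\frac12)$ if $A>B>0$, and let $S=\Omega(2,0)$ if $B=0$. Then $\Omega=S+S'$ and $\Omega^\circ=S^\circ+S'$, where $S'$ is a sum of squares and crosses. At a point of $S^\circ$, the sum $\sum_\gamma n_\gamma(S,\cdot)$ is $8$, $9$ or $12$, respectively, whereas $S$ contributes $6$, $7$ or $8$ to $\ell(w)$. Now apply Lemma \ref{l:count}.

(b) Let $m_1\ge m_2$ be the absolute values of the coordinates of $uo'$, and let $n_\gamma=n_\gamma(\Omega,(m_1,m_2))$. By the symmetry of $\Omega$,
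\[
|E^z_u|=4+4m_1+2m_2+2\bigl(n_{(1,0)}+n_{(0,1)}+n_{(1,1)}+n_{(1,-1)}\bigr).
\]
The four terms in parentheses are
\[
\begin{array}{ll}
0,\ B-m_2,\ 0,\ 0 & \text{if } m_1=A,\\
0,\ 0,\ 0,\ A-m_1 & \text{if } m_1+m_2=A+B,\\
1,\ 1,\ 0,\ m_2 & \text{if } B=0 \text{ and } m_1+m_2=A-1.
\end{array}
\]
These cases cover $\Omega\smallsetminus\Omega^\circ$, and in each of them $q^z_u=0$. The set $\{u\mid uo'\in\Omega^\circ\}$ is empty or a lower Bruhat interval, so Proposition \ref{p:known}(b) applies.
\end{proof}

\begin{Thm} \label{t:nonspiral}
Let $w$ be non-spiral, and let $x\le w$. The following are equivalent.
\begin{enumerate}
\item $X_w$ is rationally smooth at $x\cb$.
\item $x$ passes the lookup test for $w$.
\item There is exactly one pair $(\nu,\nu')\in\Lambda\times x\Lambda'$ with $\nu-\nu'\in\Omega$, and for this pair $\nu-\nu'\notin\Omega^\circ$.
\end{enumerate}
\end{Thm}

\begin{proof}
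We know that (1) implies (2). Assume (2). Lemma \ref{l:fiber} shows that $\nu$ is unique. The same lemma, applied to $x^{-1}$ and $w^{-1}=d'z^{-1}d^{-1}$, shows that $\nu'$ is unique. Lemma \ref{l:rim}(a) now gives (3).

Assume (3). Let $\cp,\cp'$ be the parabolic subgroups with Weyl groups $W_o,W_{o'}$, and consider the multiplication map
\[
Z=\overline{\cb d\cp}\times^{\cp}\overline{\cp z\cp'}\times^{\cp'}\overline{\cp'd'^{-1}\cb}/\cb\longrightarrow X_w.
\]
It is projective, and it is birational because lengths add. The torus-fixed points in the fiber over $x\cb$ correspond to the pairs in (3). A projective variety with only one torus-fixed point is a point. Since $X_w$ is normal \cite[Theorem 8.2.2]{Kum}, the map is therefore an isomorphism near $x\cb$.

Locally $Z$ is a product of three Schubert varieties. The first and third are rationally smooth, by \eqref{e:piece} and Proposition \ref{p:known}(b). The second is rationally smooth at the relevant point, by Lemma \ref{l:rim}(b). This proves (1).
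\end{proof}

\begin{Rem} \label{r:nontrivial}
Take $d=d'=\sigma\tau\theta$ and $z=\sigma\tau\sigma\tau$, so that $\ell(w)=10$, and take $x=\theta$. By \eqref{e:minkowski}, the mirrors of the elements of $E^w_x$ are
\[
m_1=0,\pm\tfrac12;\qquad m_2=0,-\tfrac12,-1;\qquad m_2\pm m_1=0,-1.
\]
Thus $q^w_x=0$. But $\Lambda\cap\theta\Lambda$ has two points, so $x\cb$ is nrs. In the terminology of \cite{BG24}, the nontrivial case of the conjecture occurs for this non-spiral $w$.
\end{Rem}

\section{Bruhat polygons of spiral elements} \label{s:polygons}

We return to the coordinates of Section \ref{s:plane}. In view of \eqref{e:five}, we need only consider spiral elements of length at least $5$.

\subsection{The list of cases}
Consider first the two diagonal strips of the first model. Their elements of length at least $5$ are of the form $v$, $\iota v$, $\theta v$ or $\tau\theta v$, where $v=(a,b)$, $b\ge-1$ and $0<a-b<8$. Since $\sigma\tau\theta(a,b)=(b+8,a)$, they are the reduced products
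\[
h\,(\theta\sigma\tau)^k\theta\sigma\,h'^{-1},\qquad k\ge0,\quad h,h'\in\{e,\tau,\sigma\tau,\theta\tau\}.
\]
Up to inversion, either $h=e$ or $\ell(h)\ge\ell(h')\ge1$.

The other two strips are the diagonal strips of the second model. Their elements are the consecutive subwords of $\sigma\tau\sigma\tau'\sigma\tau\sigma\tau'\cdots$. Up to inversion, such a word begins with $\sigma$, or neither begins nor ends with $\sigma$. Up to the diagram automorphism, it is then $v$ or $\tau\theta v$, respectively, with $v$ as above. Here we choose the parity so that $a$ or $b$ is congruent to $3$ modulo $8$.

Up to inversion and diagram automorphisms, we are left with the following cases. The parameter $n\ge0$ lies in $\frac12\Z$ in the first model and in $\Z$ in the second, and $N=8n$. A dash means that the case is not needed in that model.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
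\hline
Case & $w$ & $\ell(w)$, first model & $\ell(w)$, second model\\ \hline
0 & $\theta v$ & $\ell(v)+1$ & --\\
1 & $(N+3,N+1)$ & $6n+3$ & $4n+3$\\
2 & $(N+3,N-1)$ & $6n+2$ & $4n+2$\\
3 & $(N+9,N+3)$ & $6n+6$ & $4n+5$\\
4 & $(N+7,N+3)$ & -- & $4n+4$\\
5 & $\tau\theta(N+3,N-1)$ & $6n+4$ & $4n+3$\\
6 & $\tau\theta(N-1,N-5)$ & -- & $4n+1$\\ \hline
\end{tabular}
\end{center}

\subsection{The polygons}
A rectangle will stand for the set of its points in $\ca$, of the appropriate parity in the second model.

\begin{Lem} \label{l:polygons}
Let $v=(a,b)$ be as above. Suppose $b\ge1$ in the first model, or $b\ge3$ in the second. Then
\begin{equation} \label{e:T}
I_v=[-a,a]\times[-b,b]\ \cup\ [-b,b]\times[-a,b].
\end{equation}
In the first model, for $b\ge-1$,
\begin{equation} \label{e:rect}
I_{\theta v}=[-a,a]\times[-b-8,b].
\end{equation}
In the second model $I_{\theta v}=\theta I_v$. In both, $I_{\tau\theta v}=I_{\theta v}\cup\tau I_{\theta v}$.
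\end{Lem}

\begin{proof}
If $s$ is simple and $su>u$, then $I_{su}=I_u\cup sI_u$. We use this to pass from $v$ to $\sigma\tau\theta v=(b+8,a)$.

In the first model, the formulas with $b\le1$ concern elements of length at most $5$, and are checked directly. If $b\ge3$, the union of \eqref{e:T} and its image under $\theta$ is \eqref{e:rect}. If $b\ge-1$, symmetrizing \eqref{e:rect} under $\tau$ and then under $\sigma$ gives \eqref{e:T} for $(b+8,a)$.

In the second model, the elements $(7,3)$ and $(9,3)$ are checked directly. If $b\ge7$, symmetrizing $\theta I_v$ under $\tau$ and then under $\sigma$ gives \eqref{e:T} for $(b+8,a)$. The same is true for $b=3$, because the points with $|u_1|\le3$ and $5\le|u_2|\le9$ have the wrong parity.
\end{proof}

\begin{Lem} \label{l:toprow}
In Cases 3, 4 and 5, if $x\le w$ has second coordinate $N+3$, then $X_w$ is rationally smooth at $x\cb$.
\end{Lem}

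\begin{proof}
Every $u\in I_w$ satisfies $u_2\le N+3$ and $|u_1|,|u_2|\le N+9$. A reflection which increases $u_2$ and lowers $u$ in the Bruhat order has a mirror $u_2=-4j$, $u_1+u_2=-8j$ or $u_1-u_2=8j$, with $j\ge1$. The new second coordinate is then at most $N+1$. It follows that all of $[x,w]$ lies on the horizontal string through $w$. So $[x,w]$, with its Bruhat graph, is an interval of the infinite dihedral group. Each $y\in[x,w]$ thus has $\ell(w)-\ell(y)$ larger neighbors in $I_w$, and $q^w_y=0$.
\end{proof}

\section{The Lookup Conjecture for spiral elements} \label{s:spiral}

\begin{Prop} \label{p:spiral}
If $(x,w)$ is a minimal counterexample in type $\tilde C_2$, then $w$ is not spiral.
\end{Prop}

To prove this, we assume that $w$ belongs to one of Cases 0--6 and derive a contradiction. We may apply Simple Moves to $x$ at any time.

\subsection{Rectangles}
Consider Case 0. Use the coordinates $(p_1,p_2)=(u_1,u_2+4)$, and put $(P_1,P_2)=(a,b+4)$. Then $|P_1-P_2|\le2$, and $I_w$ is the rectangle $|p_i|\le P_i$. Counting mirrors gives
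\[
\ell(w)=(P_1+1)/2+\lfloor P_2/4\rfloor+1,
\]
and the same formula holds with the indices exchanged.

Let $x=(p_1,p_2)$. By Proposition \ref{p:minimal}(a), both $x$ and $\theta x$ lie in $I_v$, so $|p_2|\le P_1-4$ by \eqref{e:T}. The automorphism $\iota$ exchanges the two coordinates up to sign, so also $|p_1|\le P_2-4$. Using $\iota$ and Simple Moves, we may assume $p_1,p_2>0$ and $P_1+p_2\le P_2+p_1$.

Let $c$ range over $4+8\Z$. The following neighbors of $x$ lie in $I_w$:
\begin{enumerate}
\item[(i)] $(p,p_2)$, where $p\equiv-p_1\pmod 8$ and $|p|\le P_1$;
\item[(ii)] $(p_2+c,p_1-c)$ for $0<c\le P_1-p_2$, and $(c-p_2,c-p_1)$ for $0<c\le P_1+p_2$;
\item[(iii)] $(p_2-4,p_1+4)$ and $(-4-p_2,-4-p_1)$;
\item[(iv)] $(p_1,p)$, where $p\equiv-p_2\pmod 8$ and $|p|\le P_2$.
\end{enumerate}
Since $p_1\equiv\pm p_2\pmod 8$, the points in (i) and in (ii) are as numerous as the integers in $[-P_1,P_1]$ congruent modulo $8$ to $-p_2$ and to $4-p_2$, respectively. Together there are $(P_1+1)/2$ of them. There are at least $\lfloor P_2/4\rfloor$ points in (iv). Hence $q^w_x\ge1$, a contradiction.

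\subsection{Comparison with a square}
In Cases 1--6, write each point as $u_i=8m_i+\eps_i$, with $m_i\in n+\Z$ and $\{|\eps_1|,|\eps_2|\}=\{1,3\}$. We call $\eps_1,\eps_2$ the \emph{residues}. The eight points with a given $(m_1,m_2)$ form a \emph{star}; the stars are the cosets $uW_J$ for one standard parabolic subgroup $W_J$ of order $8$. Let $Q$ be the union of the stars with $|m_1|,|m_2|\le n$ (and with the parity of $w$, in the second model).

By Lemma \ref{l:polygons}, $I_w$ contains at least four points of the star of $w$, and at least four points of $\langle\sigma,\tau\rangle w$. Proposition \ref{p:minimal}(b) gives:
\begin{equation} \label{e:saturated}
I_w\text{ contains the star of }x\text{ and the orbit }\langle\sigma,\tau\rangle x.
\end{equation}
From now on, $x_i=8m_i+\eps_i$ denote the coordinates of $x$. Since $u_2\le N+3$ on $I_w$, it follows from \eqref{e:saturated} that $x\in Q$. In Cases 2 and 6 we get $|x_1|,|x_2|<N$ in the same way.

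Let $\sH,\sV,\sA,\sD$ be the strings through $x$ on which $u_2$, $u_1$, $u_1+u_2$, $u_1-u_2$ are constant, respectively. In each star that it meets, a string has two points. One has residues $(\eps_1,\eps_2)$, and the other has residues
\[
(-\eps_1,\eps_2)\text{ on }\sH,\quad(\eps_1,-\eps_2)\text{ on }\sV,\quad(\eps_2,\eps_1)\text{ on }\sA,\quad(-\eps_2,-\eps_1)\text{ on }\sD.
\]
We say that a string \emph{gains} its points in $I_w\smallsetminus Q$, and \emph{loses} its points in $Q\smallsetminus I_w$. Let $\eta_S$ be the number gained by $S$ minus the number lost, and call $\lfloor\eta_S/2\rfloor$ the \emph{contribution} of $S$.

Put $\mu=n-\max(|m_1|,|m_2|)$. The sum $\frac12\sum_S|Q\cap S|$ over the four strings is $6n+4+2\mu$ in the first model. In the second model it is $4n+3+2\mu$ for odd parity (Cases 3, 4, 5), and $4n+4+4\lfloor\mu/2\rfloor$ for even parity (Cases 1, 2, 6). Let $\rho$ denote the last term, $2\mu$ or $4\lfloor\mu/2\rfloor$. By Lemma \ref{l:strings},
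\begin{equation} \label{e:balance}
\rho+\sum_S\lfloor\eta_S/2\rfloor=\kappa,\qquad \kappa=-1,\,-2,\,2,\,1,\,0,\,-3\ \text{ in Cases }1,\dots,6.
\end{equation}

\begin{Lem} \label{l:rules}
Let $S$ be a string through $x$.
\begin{enumerate}
\item[(a)] If $S$ gains one point and loses none, then $x$ is the endpoint of $Q\cap S$ opposite to the new point.
\item[(b)] It cannot happen that $S$ loses one point and gains none.
\end{enumerate}
\end{Lem}

\begin{proof}
In both situations $|I_w\cap S|$ is odd, so $x$ is an endpoint of $I_w\cap S$. This gives (a). In (b), the lost point $y$ is an endpoint of $Q\cap S$. One endpoint of $I_w\cap S$ then lies in the star of $y$, and the other lies in $\langle\sigma,\tau\rangle y$. This contradicts \eqref{e:saturated}.
\end{proof}

\subsection{The six remaining cases}
In each case the description of $I_w$ is read off from Lemma \ref{l:polygons}. A Simple Move on the left is given by $\sigma$ in Cases 1--4, and by $\tau$ in Cases 5 and 6. A Simple Move on the right exchanges $|\eps_1|$ and $|\eps_2|$, keeping the signs, in Cases 2, 4 and 5. In Case 3 it changes the sign of the residue $\pm1$.

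{\em Case 1}: Here $I_w$ is $Q$ without the row $u_2=N+3$. A string through $x$ meets this row at most once, so by Lemma \ref{l:rules}(b) it loses nothing. This contradicts \eqref{e:balance}.

{\em Case 2}: Here $I_w$ is $Q$ without the points with $u_2>N$, and without those with $|u_1|>N$ and $u_2<-N$. If $\sV$ reaches the stars at height $n$, it loses exactly one point. So we are in the second model, with $m_1\equiv m_2\not\equiv n\pmod 2$, and $\sH$ and $\sV$ lose nothing.

The string $\sA$ loses nothing if $m_1+m_2<0$. Otherwise it loses one point for each positive residue of $x$, and one more if $m_1+m_2=0$ and the residues have opposite signs. Thus $\sA$ loses at most two points, and applying $\sigma$ shows the same for $\sD$. By \eqref{e:balance} and Lemma \ref{l:rules}(b), both lose two points, and $\mu=1$.

Using $\sigma$, assume that the residues have equal signs. The condition on $\sA$ says that they are positive and $m_1+m_2\ge0$, and the condition on $\sD$ says that $m_1=m_2$. After a Simple Move, $x=(N-7,N-5)$. This element has length $4n$, contrary to \eqref{e:five}.

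{\em Case 3}: Here $I_w$ consists of $Q$ and its extensions to the left, to the right and downward, as far as $u_1=\pm(N+9)$ and $u_2=-N-9$. By Lemma \ref{l:toprow}, $x_2\ne N+3$.

If $m_1+m_2=0$, which can happen only in the first model, then $\sA$ gains nothing. Suppose $m_1+m_2\ne0$. If $x$ has a residue $-3$, then $\sA$ gains two points. If $x$ has a residue $3$, then $\sA$ gains four points or one, according as $m_1+m_2$ is negative or positive. A gain of one would force $x_2=N+3$, by Lemma \ref{l:rules}(a). So when $m_1+m_2\ne0$, the string $\sA$ contributes at least $1$, and it contributes $2$ if $x$ has a residue $3$. Applying $\sigma$, we see that $\sD$ contributes at least $1$ when $m_1\ne m_2$.

In the second model, \eqref{e:balance} now shows that $\sH$ and $\sV$ contribute $0$, and that $x$ has no residue $3$. If $m_1\not\equiv n\pmod 2$, then $\sH$ gains at least two points. So $m_2\not\equiv n\pmod 2$, and $\sV$ gains exactly one point. This requires $|\eps_2|=3$, and Lemma \ref{l:rules}(a) gives $\eps_2=3$, a contradiction.

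In the first model, $|\eps_2|=3$ would make $\sV$ gain one point, forcing $x_2=N+3$. So $|\eps_2|=1$, and $\sH$ and $\sV$ each contribute $1$. By \eqref{e:balance}, $m_1=m_2=0$ and $\mu=0$. Then $\ell(w)=6$, and Simple Moves take $x$ to $(3,1)$, which has length $3$. This contradicts \eqref{e:five}.

{\em Case 4}: The shape is that of Case 3, with $N+7$ in place of $N+9$. Again $x_2\ne N+3$. Either $\sH$ gains two points or $\sV$ gains one, according as $m_1$ or $m_2$ is incongruent to $n$ modulo $2$. By Simple Moves, assume $(\eps_1,\eps_2)=(1,\pm3)$.

If $\eps_2=-3$, then $\sA$ gains two points, or one point at its lower end. The latter is impossible, since $x$ is not its upper end. If $\eps_2=3$, then $\sD$ gains two points when $m_1>m_2$, and otherwise one point at its lower end. The latter would force $x_2=N+3$.

In either case a diagonal string contributes $1$, so $\sH$ contributes $0$ by \eqref{e:balance}. Hence $\sV$ gains one point, and $x$ is its upper end. This gives $\eps_2=3$ and $m_2=n-1$, and then $m_1=n$. So $x=(N+1,N-5)$. This element has length $4n+1$, contrary to \eqref{e:five}.

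{\em Case 5}: Here $Q$ is extended to the left and downward, as far as $u_i=-N-7$. The points with two positive residues are removed from the star $(n,n)$ in the first model, and from the stars $(n,n-1)$ and $(n-1,n)$ in the second. By Lemma \ref{l:toprow} and Simple Moves, $x_1,x_2<N$. In the second model, use $\tau$ to arrange that $m_2\not\equiv n\pmod 2$.

Now $\sV$ gains one point and loses none, so $x$ is its upper end. In the first model this gives $x_2>N$, a contradiction. In the second it gives $m_2=n-1$ and $\eps_2>0$. Then $\sH$ loses one point and gains none, contrary to Lemma \ref{l:rules}(b).

{\em Case 6}: Here $I_w$ is $Q$ without the four regions
\[
\{u_1>N\},\quad\{u_2>N\},\quad\{u_1,u_2>N-8\},\quad\{u_1,u_2<-N\}.
\]
By \eqref{e:saturated}, $m_1,m_2<n$. The string $\sV$ would lose exactly one point if $m_1\equiv m_2\equiv n\pmod2$, and also if $x_1>N-8$. So $m_1\equiv m_2\not\equiv n\pmod 2$ and $x_1<N-8$; likewise $x_2<N-8$. Hence $\sH$ and $\sV$ lose nothing.

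The string $\sA$ loses nothing if $m_1+m_2<0$, and otherwise loses two points for each positive residue of $x$. If $m_1\ne m_2$, then $\sD$ loses at most two points, and exactly one when the residues have equal signs. If $m_1=m_2$, then $\sD$ loses four points when the residues have equal signs, and two otherwise.

Since $\rho\in4\Z$, equation \eqref{e:balance} and Lemma \ref{l:rules}(b) require that one of $\sA,\sD$ lose four points and the other two. A loss of four forces the residues to have equal signs, and then neither string can lose exactly two points.

Every case has led to a contradiction, so Proposition \ref{p:spiral} is proved. \hfill$\Box$

\section{The Lookup Conjecture for affine Weyl groups} \label{s:conclusion}

\begin{Thm} \label{t:main}
Let $W$ be of type $\tilde C_2$, and let $x\le w$. Then $X_w$ is rationally smooth at $x\cb$ if and only if $q^w_x=0$ and $q^w_{rx}=0$ for every reflection $r$ with $x<rx\le w$.
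\end{Thm}

\begin{proof}
Otherwise there is a minimal counterexample $(x,w)$. By Theorem \ref{t:nonspiral}, $w$ is spiral, and by Proposition \ref{p:spiral} it is not.
\end{proof}

The rank of a reflection subgroup is the number of its canonical Coxeter generators. The reduction theorem of Gaetz and Gao \cite[Theorem 1.2]{GG} states that the Lookup Conjecture holds in a crystallographic Coxeter group, provided it holds in each of its reflection subgroups of rank three.

\begin{Cor} \label{c:affine}
The Lookup Conjecture holds for every irreducible affine Weyl group which is not of type $\tilde G_2$.
\end{Cor}

\begin{proof}
A reflection subgroup of such a group is a discrete group generated by affine reflections, so it is a product of finite and affine Weyl groups. If it has rank three, it is finite or of type $\tilde A_1\times A_1$, $\tilde A_2$ or $\tilde C_2$. Type $\tilde G_2$ does not occur, since no product of two reflections has order $6$.

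The conjecture holds for the finite groups by \cite{BG03} (see also \cite[Corollary 1.3]{GG}). It holds in type $\tilde A_1\times A_1$ because every $q^w_x$ is zero there. It holds in type $\tilde A_2$ by \cite{GL} and \cite{BG24}, and in type $\tilde C_2$ by Theorem \ref{t:main}. The corollary follows from the reduction theorem.
\end{proof}

\begin{thebibliography}{Kum02}

\bibitem[BB05]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BG03]{BG03} B.~D.~Boe and W.~Graham, \emph{A lookup conjecture for rational smoothness}, Amer. J. Math. 125 (2003), 317--356.

\bibitem[BG24]{BG24} B.~D.~Boe and W.~Graham, \emph{Singular loci of Schubert varieties and the Lookup Conjecture in type $\tilde A_2$}, arXiv:2407.02338.

\bibitem[Car94]{Car} J.~B.~Carrell, \emph{The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties}, Proc. Sympos. Pure Math. 56, Part 1 (1994), 53--61.

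\bibitem[Dy93]{Dy} M.~J.~Dyer, \emph{The nil Hecke ring and Deodhar's conjecture on Bruhat intervals}, Invent. Math. 111 (1993), 571--574.

\bibitem[GG26]{GG} C.~Gaetz and Y.~Gao, \emph{Reflection subgroups and the Lookup Conjecture}, arXiv:2611.33572.

\bibitem[GL21]{GL} W.~Graham and W.~Li, \emph{The Bruhat order, the lookup conjecture and spiral Schubert varieties of type $\tilde A_2$}, 2021.

\bibitem[KL79]{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.

\bibitem[Kum02]{Kum} S.~Kumar, \emph{Kac-Moody groups, their flag varieties and representation theory}, Progress in Mathematics 204, Birkh\"auser, 2002.

\bibitem[Lus83]{Lus} G.~Lusztig, \emph{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque 101--102 (1983), 208--229.

\bibitem[Xi90]{Xi} N.~Xi, \emph{The based ring of the lowest two-sided cell of an affine Weyl group}, J. Algebra 134 (1990), 356--368.

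\end{thebibliography}

\end{document}
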